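\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainapp}[mainthm]{Application}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[lem]{Remark}
\newcommand{\R}{\mathbb R}\renewcommand{\S}{\mathbb S}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H^{n-1}}\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Per}{Per}\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}

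\title[Large mass minimizers with sign-changing potentials]{Large mass minimizers for isoperimetric problems with sign-changing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize, among sets of given volume, the sum of a radial pair interaction of arbitrary sign and a nonnegative multiple of the perimeter, which may be absent. Rearrangement inequalities do not apply to such energies. We show that the shape of large minimizers is nevertheless decided by a flat problem. If the half-space minimizes the energy with some margin, then \textsl{balls are the only minimizers for all large masses}, and they satisfy a quadratic stability inequality which is uniform in the mass. Conversely, if arbitrarily large balls are minimizers, then so is the half-space. As an application, we find the \textsl{sharp} range of parameters in which large minimizers are balls for the Morse and double Yukawa potentials in dimensions two and three. The proof uses no regularity theory. It estimates every error by the number of pairs of points at which a set disagrees with the order given by a foliation.
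\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are interested in the shape of large droplets whose particles interact through a radial potential that may attract at some distances and repel at others. Given $n\geq2$, $a\geq0$ and a radial function $W\in L^1(\R^n)$, we consider
\begin{equation}\label{pb}\tag{$\star$}
\min\Big\{aP(E)+\iint_{E\times E}W(x-y)\,dx\,dy~:~|E|=m\Big\},
\end{equation}
where $P$ is the perimeter. For $a=1$ and $W\geq0$, this is the screened liquid drop model of Pegon \cite{Peg}. He identified a threshold for the first moment of $W$ below which large minimizers exist and converge to balls, and he conjectured that they are exactly balls. The conjecture was proved in \cite{MP,GMP}.

In those works the drop is held together by the perimeter, and the arguments depend on this in two ways. The perimeter dominates the repulsion, and it makes minimizers regular. In models of colloids or of swarms, cohesion comes instead from an attraction whose range is comparable to that of the repulsion. Then $a=0$ and $W$ changes sign. The energy has no regularizing term, and it is not even clear that the infimum is attained by a set.

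Our aim is to decide when large minimizers of \eqref{pb} are balls, without any assumption on the sign or the monotonicity of $W$.

\subsection*{Reformulation of the problem}

Set $K=-W$ and $\Per_K(E)=\iint_{E\times E^c}K(x-y)\,dx\,dy$. Up to the constant $m\int W$, the energy in \eqref{pb} is
\[
\F(E)=aP(E)+\Per_K(E).
\]
The energy of a flat interface per unit area is the \emph{surface tension}
\[
\sigma_\F=a+\int_{\R^n}K(z)\,(z_n)_+\,dz .
\]
Let $\Pi=\{x_n<0\}$. If $E\sd\Pi$ is compactly contained in a ball $U$, the energy of $E$ relative to $\Pi$ is
\[
\F(E\,|\,\Pi)=a\big(P(E;U)-P(\Pi;U)\big)+\iint K(x-y)\big(\ind_E(x)\ind_{E^c}(y)-\ind_\Pi(x)\ind_{\Pi^c}(y)\big)\,dx\,dy .
\]

\subsection*{General assumptions and results}

We assume throughout that
\begin{itemize}
\item[(H1)] $K$ is radial, and continuous on $\R^n\setminus\{0\}$;
\item[(H2)] $\displaystyle\|K\|:=\sum_{j\in\mathbb Z}\big(2^{j(n-1)}+2^{j(n+1)}\big)\sup_{2^j\leq|z|<2^{j+1}}|K(z)|<\infty$.
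\end{itemize}
For instance, (H2) holds if, for some $\beta>0$, $K=O(|z|^{1-n+\beta})$ at the origin and $K=O(|z|^{-n-1-\beta})$ at infinity.

\begin{dfn}\label{dfn:flat}
We call $\F$ \emph{flat-minimizing} if $\F(E\,|\,\Pi)\geq0$ whenever $E\sd\Pi$ is bounded. We call it \emph{strictly flat-minimizing} if $\F-\F_0$ is flat-minimizing for some
\[
\F_0=\kappa aP+\Per_{K_0},
\]
where $0<\kappa<1$ and $K_0\in C_c(\R^n)$ is radial, nonnegative and not identically zero.
\end{dfn}

\begin{mainthm}\label{thmA}
Let $\F$ be strictly flat-minimizing. Then there are $R_0,c>0$ such that, for all $R\geq R_0$ and all sets $E$ with $|E|=|B_R|$,
\begin{equation}\label{eq:main}
\F(E)-\F(B_R)\geq \frac{c}{R^{n+1}}\,\min_{y\in\R^n}|E\sd B_R(y)|^2 .
\end{equation}
In particular, for every large mass, the minimizers of \eqref{pb} are exactly the balls.
\end{mainthm}

\begin{mainthm}\label{thmB}
If $B_R$ is a minimizer of \eqref{pb} for arbitrarily large values of $R$, then $\F$ is flat-minimizing.
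\end{mainthm}

A flat-minimizing energy becomes strictly flat-minimizing when any positive multiple of $\F_0$ is added to it. The two theorems therefore decide the question for all energies except the borderline ones. They say nothing about those, and strictness cannot be dropped from Theorem~\ref{thmA} (see Remark~\ref{rmk:crit}). We do not obtain an explicit value of $R_0$.

The flat problem can be solved in many cases. We write $K^-=\max(-K,0)$.

\begin{mainapp}\label{appC}
Inequality \eqref{eq:main} holds for large $R$ in each of the following cases.
\begin{itemize}
\item[(i)] $K\geq0$ and $K\not\equiv0$, with no monotonicity assumption.
\item[(ii)] $\int K^-(z)(z_n)_+\,dz<a$.
\item[(iii)] $n\in\{2,3\}$, $a=0$, and
\[
K(z)=C_+G(|z|/\ell_+)-C_-G(|z|/\ell_-),\qquad C_\pm,\ell_\pm>0,
\]
where $G\not\equiv0$ is completely monotone, $\|G(|\cdot|)\|<\infty$, and
\begin{equation}\label{eq:morse}
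C_+\ell_+^{\,n+1}>C_-\ell_-^{\,n+1}\qquad\text{and}\qquad C_+\ell_+^{\,n-1}>C_-\ell_-^{\,n-1}.
\end{equation}
\end{itemize}
The conditions \eqref{eq:morse} are sharp: if either inequality is strictly reversed, then no large ball is a minimizer. When $\ell_+\geq\ell_-$, statement \textup{(iii)} and its sharpness hold for every $n\geq2$.
\end{mainapp}

Case (iii) covers the Morse potential, $G(r)=e^{-r}$, and the double Yukawa potential, for which $G$ is the fundamental solution of $1-\Delta$. The first condition in \eqref{eq:morse} says that $\sigma_\F>0$, and is the counterpart of Pegon's threshold. The second one prevents the interface from becoming diffuse. When $a=0$, the conclusion of Theorem~\ref{thmA} also holds among densities $0\leq u\leq1$ (Corollary~\ref{cor:dens}).

Let us describe the proof. Given a function $\psi$, call $(x,y)$ an \emph{inversion} of $E$ if $\psi(x)<\psi(y)$, $x\notin E$ and $y\in E$. The energy is the sum of a term which is linear in $\ind_E$ and of the integral of $K$ over the inversions. This integral has no obvious sign, and we control it through two observations.
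\begin{itemize}
\item[(i)] Inversions are subadditive along paths on which $\psi$ increases. Hence inversions of any length are controlled by those of one fixed length.
\item[(ii)] Reflecting a set across a wall transversal to the level sets of $\psi$ creates no essentially new inversion. Hence the minimality of $\Pi$ can be localized, and then transferred to any slowly curved foliation, with an error which is a small fraction of the number of inversions.
\end{itemize}
These errors vanish on the ball, which is why the conclusion is exact.

\subsection*{Outline of the paper}

Section~\ref{sec:context} reviews earlier work. Section~\ref{sec:prelim} develops the properties of inversions. In Section~\ref{sec:conv} we show that sets of low energy are close to a ball, and that their boundaries can be confined to a thin annulus. Section~\ref{sec:stab} treats such sets and proves Theorems~\ref{thmA} and~\ref{thmB}. Application~\ref{appC} is proved in Appendix~\ref{app}.

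\subsection*{Notation}

All sets are measurable. When $a>0$ they also have locally finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$; see \cite{Mag}. We write $K(r)$ for the value of a radial kernel on $\{|z|=r\}$. A subscript $k$ in place of $\F$ refers to the energy $\Per_k$, as in $\sigma_k$. Unless stated otherwise, the constants $C,c>0$ depend only on $n$ and on the energies involved.

\section{Motivation and context}\label{sec:context}

\subsection{Monotone attraction: rearrangement}

If $K$ is nonincreasing, balls minimize $\F$ at every mass by Riesz's inequality \cite{LL}. For the perimeter we shall use the quantitative inequality of Fusco, Maggi and Pratelli \cite{FMP}: if $|E|=|B_r|$, then
\begin{equation}\label{eq:FMP}
\min_y\Big(\frac{|E\sd B_r(y)|}{|B_r|}\Big)^2\leq C(n)\,\frac{P(E)-P(B_r)}{P(B_r)} .
\end{equation}
Theorem~\ref{thmA} can be read as a quantitative Riesz inequality for large volumes, in which the monotonicity of the kernel is replaced by a condition that is necessary up to a margin.

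\subsection{Surface tension against repulsion: liquid drops}

For the Coulomb potential in $\R^3$, minimizers are balls up to a critical mass and do not exist beyond it \cite{CG}. For integrable $W\geq0$ with $\sigma_\F>0$, large minimizers are balls. This is due to Merlet and Pegon \cite{MP} in the plane, and to Goldman, Merlet and Pegon \cite{GMP} in every dimension.

The paper \cite{GMP} is the closest to ours. It rests on uniform $C^{1,\alpha}$ estimates for minimizers. Application~\ref{appC}(ii) recovers its conclusion under (H1) and (H2), though \cite{GMP} allows stronger singularities at the origin.

Nonspherical minimizers occur at and beyond the threshold \cite{MNS,BMP}. Recent results valid at all masses include existence for reflection positive kernels \cite{CDR} and a sharp comparison between the perimeter and the fractional perimeters \cite{FI}. All these works concern $a>0$.

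\subsection{Attraction and repulsion at finite range}

The Morse potential is a standard model of swarming \cite{DCBC}, and the double Yukawa potential describes charged colloids \cite{DR}. Problem \eqref{pb} with $a=0$ was studied by Burchard, Choksi and Topaloglu \cite{BCT} for power laws whose attractive part grows at infinity. For those, Frank and Lieb \cite{FL} proved that large minimizers are balls when the repulsion is not too singular. There the attraction overwhelms the repulsion as $m\to\infty$. For integrable potentials the two effects remain of the same order.

\subsection{Methods that we borrow}

The identity in Lemma~\ref{lem:cal} is the nonlocal calibration of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}, who use it for nonnegative kernels. Esedo\u{g}lu and Otto \cite{EO} use subadditivity to compare nonlocal perimeters at different scales. The $\Gamma$-limit for a class of sign-changing kernels is computed in \cite{EE}. Truncation lemmas go back to Almgren (see \cite{Mag,Peg}), and the use of the spectral gap of the sphere goes back to Fuglede \cite{Fug}. Integration of $\ind_E-\ind_{B_R}$ along rays, as a substitute for a graph representation, appears in \cite{Chr,FL}.

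\section{Preliminaries}\label{sec:prelim}

\subsection{Inversions}

Let $\psi$ be a measurable function with negligible level sets, and set $\nu_\psi=\nabla\psi/|\nabla\psi|$ where this makes sense. Let $\Inv^\psi(E)\subset\R^n\times\R^n$ be the set of inversions of $E$. We define
\begin{align*}
\I^\psi_\F(E)&=a\int_{\partial^*E}(1-\nu_E\cdot\nu_\psi)\,d\Hs+2\iint_{\Inv^\psi(E)}K(x-y)\,dx\,dy,\\
H^\psi_\F(x)&=a\dvg\nu_\psi(x)+\int K(x-y)\sgn\big(\psi(y)-\psi(x)\big)\,dy .
\end{align*}
The functional $\I^\psi_\F$ vanishes on the sublevel sets of $\psi$. The function $H^\psi_\F(x)$ is the first variation of $\F$ at the point $x$ of the boundary of $\{\psi<\psi(x)\}$. We write $\I^\flat$ when $\psi(x)=x_n$, and $\I^\circ$ when $\psi(x)=|x|$. In the second case we also write $H^\psi_\F(x)=H_\F(|x|)$.

\begin{lem}\label{lem:cal}
Let $E,E'$ be bounded, and let $\psi$ be smooth with $\nabla\psi\neq0$ near $\partial E\cup\partial E'\cup\overline{E\sd E'}$. Then
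\begin{equation}\label{eq:cal}
\F(E)-\F(E')=\I^\psi_\F(E)-\I^\psi_\F(E')+\int(\ind_E-\ind_{E'})H_\F^\psi\,dx .
\end{equation}
Moreover, $\F(E\,|\,\Pi)=\I^\flat_\F(E)$ if $E\sd\Pi$ is bounded, and $\Per_K(E)=\I_K^\flat(E)$ if $|E|<\infty$.
\end{lem}

\begin{proof}
For the perimeter, apply the divergence theorem to $\nu_\psi$. For the nonlocal part, multiply
\begin{equation}\label{eq:pointwise}
\ind_E(x)\ind_{E^c}(y)+\ind_E(y)\ind_{E^c}(x)=2\,\ind_{E^c}(x)\ind_E(y)+\ind_E(x)-\ind_E(y)
\end{equation}
by $K(x-y)$, subtract the same identity for $E'$, and integrate over $\{\psi(x)<\psi(y)\}$. The last two statements follow in the same way with $E'=\Pi$ and $E'=\emptyset$, because $H^\psi_\F=0$ when $\psi$ is linear.
\end{proof}

The proof only uses that $K$ is even and integrable. It shows in particular that energies with $K\geq0$ are flat-minimizing.

\begin{lem}[Chaining]\label{lem:chain}
Let $K_0$ be as in Definition~\ref{dfn:flat}. There are $C,\delta_0,R_0>0$ such that, for all $\ell>0$ and all radial kernels $k$,
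\begin{equation}\label{eq:chain}
\I^\psi_{\ind_{B_\ell}}(E)\leq C(\ell^{n-1}+\ell^{n+1})\,\I^\psi_{K_0}(E),\qquad
\I^\psi_{|k|}(E)\leq C\|k\|\,\I^\psi_{K_0}(E),
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\psi(x)=x_n$ and $E$ is arbitrary;
\item[(ii)] $\psi(x)=|x|$, $R\geq R_0$ and $B_{(1-\delta_0)R}\subset E\subset B_{(1+\delta_0)R}$.
\end{itemize}
\end{lem}

\begin{proof}
The second inequality follows from the first by summing over dyadic scales.

\textit{Step 1.} Let $I:\R\times(0,\infty)\to[0,\infty]$ be measurable, even in the first variable, and subadditive:
\[
I(\theta+\theta',t+t')\leq I(\theta,t)+I(\theta',t').
\]
Let $D=(\theta_0,\theta_0+2d)\times(0,t_0)$ be a box. We claim that
\begin{equation}\label{eq:sub}
\int_0^\ell I(\theta,t)\,dt\leq C_D(1+\theta^2+\ell^2)\int_DI\qquad\text{for all }\theta\in\R,\ \ell>0 .
\end{equation}
Put $J(\theta)=\int_0^{t_0}I(\theta,t)\,dt$. From $I(\theta,t)\leq I(\theta+\theta',t/2)+I(\theta',t/2)$ we get $J(\theta)\leq2J(\theta+\theta')+2J(\theta')$. Averaging over $\theta'\in(\theta_0,\theta_0+d)$ gives $J(\theta)\leq\frac4d\int_DI$ for $0\leq\theta\leq d$.

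Now let $N=\lceil\max(|\theta|/d,\ell/t_0)\rceil$. Since $I(\theta,t)\leq NI(\theta/N,t/N)$, the left side of \eqref{eq:sub} is at most $N^2J(|\theta|/N)$. This proves the claim.

\textit{Step 2.} In case (i), let $I(\theta,t)$ be the average over unit vectors $e\perp e_n$ of
\[
\big|\{x\notin E:\ x+\theta e+te_n\in E\}\big| .
\]
In case (ii), let it be the average over orthonormal pairs $(\omega,e)$ of
\[
R^{n-1}\,\big|\{r>0:\ r\omega\notin E,\ (r+t)(\omega\cos\tfrac\theta R+e\sin\tfrac\theta R)\in E\}\big| .
\]
Both functions are even in $\theta$. They are subadditive because
\[
\ind_{E^c}(x)\ind_E(y)\leq\ind_{E^c}(x)\ind_E(z)+\ind_{E^c}(z)\ind_E(y),
\]
and because translations, and the geodesic flow of the sphere, preserve the measures involved.

In case (i), inversions have length $\sqrt{\theta^2+t^2}$, and their measure is a constant multiple of $\theta^{n-2}I\,d\theta\,dt$ on $\theta>0$.

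In case (ii), both points of an inversion lie in $B_{(1+\delta_0)R}\setminus B_{(1-\delta_0)R}$. The measure of inversions is therefore comparable to $(R\sin\frac\theta R)^{n-2}I\,d\theta\,dt$ on $0<\theta<\pi R$, and
\[
|x-y|^2=t^2+4|x||y|\sin^2\tfrac{\theta}{2R}.
\]

In both cases $|x-y|<\ell$ forces $t<\ell$ and $\theta<C\ell$. Thus \eqref{eq:sub} gives $\I^\psi_{\ind_{B_\ell}}(E)\leq C\ell^{n-1}(1+\ell^2)\int_DI$.

Finally, choose $\theta_0>0$ with $K_0(\theta_0)>0$, take $d,t_0,\delta_0$ small, and take $R_0$ large. Then $K_0(x-y)\geq c$ on all inversions with $(\theta,t)\in D$. Hence $\int_DI\leq C\I^\psi_{K_0}(E)$.
\end{proof}

\subsection{Curvature of spheres and of nearby surfaces}

We denote by $\Delta$ the Laplace--Beltrami operator of $\S^{n-1}$.

\begin{lem}\label{lem:curv}
\textup{(i)} As $\rho\to\infty$, we have $\rho^2H_\F'(\rho)\to-(n-1)\sigma_\F$ and $\rho H_\F(\rho)\to(n-1)\sigma_\F$. Consequently $\F(B_\rho)/P(B_\rho)\to\sigma_\F$, and for large $\rho<\rho'$,
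\begin{equation}\label{eq:balls}
|\F(B_{\rho'})-\F(B_\rho)|\leq C\rho^{-1}|B_{\rho'}\setminus B_\rho| .
\end{equation}

\textup{(ii)} Assume that $K$ has compact support, and let $\mathcal S\subset C^\infty(\S^{n-1})$ be a finite-dimensional space. Let $g\in\mathcal S$ and $\psi(x)=|x|-g(x/|x|)$. If $R$ is large and $\|g\|_\infty/R$ is small, depending on $\mathcal S$ and $\F$, then for $R/2\leq|x|\leq2R$,
\begin{equation}\label{eq:curv}
\Big|H_\F^\psi(x)-H_\F(|x|)+\sigma_\F\frac{\Delta g(x/|x|)}{|x|^2}\Big|\leq C_{\mathcal S}\,\frac{\|g\|_\infty(1+\|g\|_\infty)}{R^3}.
\end{equation}
\end{lem}

\begin{proof}
(i) In polar coordinates,
\[
H_\F(\rho)=\frac{(n-1)a}\rho+\int_0^\infty K(r)r^{n-1}\,\Hs\big(\{e\in\S^{n-1}:|e_n|<\tfrac r{2\rho}\}\big)\,dr ,
\]
so that
\[
-\rho^2H_\F'(\rho)=(n-1)a+|\S^{n-2}|\int_0^{2\rho}K(r)r^n\Big(1-\frac{r^2}{4\rho^2}\Big)^{\frac{n-3}2}dr .
\]
The integral over $(\rho,2\rho)$ is bounded by $C\rho^{n+1}\sup_{(\rho,2\rho)}|K|$, which tends to zero by (H2). Dominated convergence applies to the rest, and $|\S^{n-2}|\int_0^\infty Kr^n\,dr=(n-1)\sigma_K$.

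The other claims follow because $H_\F(\rho)\to0$, and because $\frac d{d\rho}\F(B_\rho)=H_\F(\rho)P(B_\rho)$ by \eqref{eq:cal}.

(ii) Write $x=R\xi$, $g=R\gamma$ and $\Psi(\xi)=|\xi|-\gamma(\xi/|\xi|)$. The mean curvature $\mathsf H(\xi,\gamma)=\dvg\nu_\Psi(\xi)$ satisfies
\[
\mathsf H(\xi,\gamma)-\mathsf H(\xi,0)=-|\xi|^{-2}\Delta\gamma+O(\|\gamma\|_\infty^2).
\]
The quotient
\[
q(e)=\frac{\Psi(\xi+\tau e)-\Psi(\xi)}\tau=e\cdot\nabla\Psi(\xi)+\frac\tau2\nabla^2\Psi(\xi)(e,e)+O(\tau^2)
\]
is smooth in $(e,\xi,\tau,\gamma)$. For small $\tau$ and $\gamma$, zero is a regular value of $q$ on $\S^{n-1}$. Hence $h(\xi,\tau,\gamma)=\int_{\S^{n-1}}\sgn q$ is smooth, and differentiation at $\tau=0$ gives
\[
h=\frac{|\S^{n-2}|}{n-1}\,\tau\,\mathsf H(\xi,\gamma)+\tau^2b(\xi,\tau,\gamma)
\]
with $b$ smooth. Now
\[
H^\psi_\F(x)=\frac aR\,\mathsf H(\xi,\gamma)+\int_0^\infty K(r)r^{n-1}h(\xi,r/R,\gamma)\,dr.
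\]
Subtracting the same formula with $\gamma=0$ gives \eqref{eq:curv}.
\end{proof}

\subsection{First consequences of flat minimality}

\begin{lem}\label{lem:pos}
If $\F$ is flat-minimizing, then $\F(E)\geq0$ whenever $|E|<\infty$, and $\sigma_\F\geq0$.
\end{lem}

\begin{proof}
If $E$ is bounded, then $\F(\Pi\cup(E+te_n)\,|\,\Pi)\to\F(E)$ as $t\to\infty$. In general, approximate $E$ by $E\cap B_r$ along radii $r\to\infty$ for which $\Hs(E\cap\partial B_r)\to0$. The sign of $\sigma_\F$ follows from Lemma~\ref{lem:curv}(i).
\end{proof}

Let $\F$ be strictly flat-minimizing, and put $\sigma=\sigma_\F$. By Lemma~\ref{lem:pos}, $\sigma\geq\sigma_{\F_0}>0$. After replacing $\F_0$ by a small multiple, we may and do assume that $\F-2\F_0$ is flat-minimizing and that $\sigma_{\F_0}\leq\sigma/8$. For $|E|<\infty$, Lemmas~\ref{lem:cal}, \ref{lem:chain} and~\ref{lem:pos} give
\begin{equation}\label{eq:coerc}
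\F(E)\geq2\F_0(E),\qquad\Per_{|k|}(E)\leq C\|k\|\,\F_0(E).
\end{equation}

Given $\eta>0$, we can cut $K$ off near the origin and near infinity, and so write
\begin{equation}\label{eq:split}
\F=\G+\F_0+\Per_{k'},\qquad\|k'\|\leq\eta,
\end{equation}
where the kernel of $\G$ belongs to $C_c(\R^n)$. For small $\eta$, the energy $\G$ is flat-minimizing. Indeed, by \eqref{eq:chain},
\[
\I^\flat_\G=\I^\flat_{\F-2\F_0}+\I^\flat_{\F_0}-\I^\flat_{k'}\geq0.
\]

\subsection{Localization}

In this subsection, $\G=bP+\Per_k$ is any flat-minimizing energy with $b\geq0$ and $k\in C_c(B_\Lambda)$. We associate with it $\G_1=bP+\Per_{k_1}$, where $k_1\in C_c(\R^n)$ is radial and $k_1\geq\ind_{B_{\Lambda+1}}$.

For a set $Q$, we write $\I^\psi_\G(E,Q)$ for the functional $\I^\psi_\G(E)$ with its two integrals restricted to $Q$ and to $Q\times Q$. For a weight $\zeta$ and a scale $R$, we write $\I^\psi_\G(E;\zeta)$ for the same functional with the factor $\zeta(x/R)$ in the first integral and $\zeta(\frac{x+y}{2R})$ in the second.

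\begin{lem}[Reflection]\label{lem:cube}
Let $Q=(-L/2,L/2)^n$ with $L>\Lambda$. Let $S\subset Q$ be the set of points within distance $\Lambda$ of a face parallel to $e_n$. Then for every $F\subset Q$,
\[
\I^\flat_\G(F,Q)\geq-C\,\big|\{(x,y)\in\Inv^\flat(F):\ x\in S,\ y\in Q,\ |x-y|<\Lambda\}\big|,
\]
with $C$ independent of $L$.
\end{lem}

\begin{proof}
Reflect $F$ repeatedly across the faces parallel to $e_n$, so as to fill a horizontal block of $(2N+1)^{n-1}$ cubes. Let $\widehat F$ be this extension inside the block, and $\Pi$ outside it. Then $\I^\flat_\G(\widehat F)\geq0$.

The outer ring of cubes and the region around it contribute $O(N^{n-2})$. Elsewhere, $\widehat F$ is full below the block and empty above it. Hence both points of an inversion lie in the block, and $\nu_{\widehat F}=e_n$ on any part of $\partial^*\widehat F$ in a horizontal face. The faces of reflection carry no perimeter. Dividing by the number of cubes and letting $N\to\infty$, we obtain
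\[
\I^\flat_\G(F,Q)+2\iint_{\Inv^\flat(\widehat F)\cap(Q\times Q^c)}k(x-y)\,dx\,dy\geq0 .
\]
A pair $(x,y)$ contributing to the last integral has $x\in S$. Fold $y$ back to $y'\in Q$. Then $y'\in F$, $y'_n=y_n$ and $|x-y'|\leq|x-y|<\Lambda$, so $(x,y')$ is an inversion of $F$. Each $y'$ arises from at most $3^{n-1}$ points $y$, and the lemma follows.
\end{proof}

\begin{prp}\label{prp:loc}
For all $M\geq1$ and $\eta>0$ there is $R_0$ with the following property. Let $U$ be open, and let $\Psi\in C^2(U)$ satisfy $M^{-1}\leq|\nabla\Psi|\leq M$ and $|\nabla^2\Psi|\leq M$. Let $\zeta:\R^n\to[0,M]$ be $M$-Lipschitz, with $\dist(\operatorname{spt}\zeta,U^c)\geq M^{-1}$. Then, for $R\geq R_0$ and $\psi=R\Psi(\cdot/R)$, every set $E$ with $\I^\psi_{\G_1}(E;\ind_U)<\infty$ satisfies
\[
\I^\psi_\G(E;\zeta)\geq-\eta\,\I^\psi_{\G_1}(E;\ind_U).
\]
\end{prp}

\begin{proof}
Fix a large $L$. Below, $o(1)$ tends to zero as $R\to\infty$, for fixed $L$, $M$ and $\G$.

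\textit{Step 1.} Let $\zeta(z/R)>0$, and let $O$ be an orthogonal matrix with $O\nu_\psi(z)=e_n$. Define
\[
\Phi(x)=\Big(\big(O(x-z)\big)_1,\dots,\big(O(x-z)\big)_{n-1},\ \frac{\psi(x)-\psi(z)}{|\nabla\psi(z)|}\Big).
\]
On $B_{nL}(z)$ we have $D\Phi=O+o(1)$. Thus $\Phi$ maps a subset $Q_{z,O}$ of this ball diffeomorphically onto $Q$. It maps the inversions for $\psi$ exactly onto the flat inversions. Since $k$ is uniformly continuous,
\[
k\big(\Phi(x)-\Phi(y)\big)\,|\det D\Phi(x)\det D\Phi(y)|=k(x-y)+o(1)\,k_1(x-y).
\]
The map induced by $\Phi$ on unit normals sends $\nu_\psi$ to $e_n$, and it changes distances by a factor $1+o(1)$. So the measure $(1-\nu_E\cdot\nu_\psi)\,d\Hs=\frac12|\nu_E-\nu_\psi|^2\,d\Hs$ changes by a factor $1+o(1)$.

Lemma~\ref{lem:cube}, applied to $\Phi(E\cap Q_{z,O})$, now gives
\begin{equation}\label{eq:loc}
\I^\psi_\G(E,Q_{z,O})\geq-o(1)\,\I^\psi_{\G_1}(E,Q_{z,O})-C\iint_{\Inv^\psi(E)\cap(\Phi^{-1}(S)\times Q_{z,O})}k_1(x-y)\,dx\,dy .
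\end{equation}

\textit{Step 2.} Average \eqref{eq:loc} over all admissible $O$, and integrate it against $L^{-n}\zeta(z/R)\,dz$. We compute the weight received by a fixed pair with $|x-y|\leq\Lambda+1$. Taking $x=y$ gives the weight of a point of $\partial^*E$.

For $|z-x|\leq nL$ we have $\nu_\psi(z)=\nu_\psi(x)+o(1)$. The admissible matrices $O$ at $z$ can thus be matched, preserving their distribution, with admissible matrices $O'=O+o(1)$ at $x$. Then $\Phi(x)=O'(x-z)+o(1)$, and similarly for $y$.

For each $O'$, the set of $z$ such that $x,y\in Q_{z,O}$ therefore lies between two cubes with sides $L+O(1)$. The set of $z$ such that $\Phi(x)\in S$ has measure $O(L^{n-1})$.

Hence the pair receives the weight $\zeta(\frac{x+y}{2R})+O(1/L)+o(1)$ on the left of \eqref{eq:loc}. It receives a weight $O(1)$ in the first term on the right, and $O(1/L)$ in the second. These last two bounds depend only on $x$, so they hold for longer pairs too. All the weights vanish unless the pair is within distance $2nL$ of $R\operatorname{spt}\zeta$. We conclude that
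\[
\I^\psi_\G(E;\zeta)\geq-\big(C_M/L+o(1)\big)\,\I^\psi_{\G_1}(E;\ind_U).
\]
It remains to choose $L$, and then $R_0$.
\end{proof}

\section{Study of sets of low energy}\label{sec:conv}

In this section and in Proposition~\ref{prp:near}, $\F$ is strictly flat-minimizing.

\subsection{Convergence to the ball as $m\to\infty$}

\begin{prp}\label{prp:conv}
For every $\eps>0$ there are $\beta,R_0>0$ such that the following holds. If $R\geq R_0$, $|E|=|B_R|$ and $\F(E)\leq\F(B_R)+\beta R^{n-1}$, then $|E\sd B_R(y)|\leq\eps R^n$ for some $y$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:curv}(i), it suffices to consider a sequence $R\to\infty$ and sets $E=E_R$ with $|E|=|B_R|$ and $\F(E)\leq(\sigma+o(1))P(B_R)$. We must show that $E/R$ converges to $B_1$ in $L^1$, up to translations. By \eqref{eq:coerc}, $\F_0(E)\leq CR^{n-1}$.

\textit{Step 1.} Fix a small $\eta$, take the decomposition \eqref{eq:split}, and put $\G'=\G+\F_0=aP+\Per_k$. This energy is flat-minimizing, and
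\[
|\sigma_{\G'}-\sigma|\leq C\eta,\qquad|\G'(E)-\F(E)|\leq C\eta R^{n-1},\qquad\G'_1(E)\leq C_\eta R^{n-1}.
\]
Let $X\in C_c^\infty(\R^n;\R^n)$ with $|X|\leq1-\eta$. For $e\in\S^{n-1}$, set
\[
\zeta_e=\frac{1-|X|^2}{|X-e|^n}>0.
\]
By Poisson's formula, the averages of $\zeta_e$ and of $\zeta_e\,e$ over $e$ are $1$ and $X$. In particular, $\G'(E)$ is the average over $e$ of the energy weighted by $\zeta_e$.

By \eqref{eq:pointwise} with $\psi(x)=x\cdot e$, and by the divergence theorem, this weighted energy equals
\[
\I^{x\cdot e}_{\G'}(E;\zeta_e)+\int_E\Big(\frac aR\,e\cdot\nabla\zeta_e\Big(\frac xR\Big)+\int k(z)\,\zeta_e\Big(\frac{x+z/2}R\Big)\sgn(z\cdot e)\,dz\Big)dx .
\]
The first term is at least $-o(R^{n-1})$, by Proposition~\ref{prp:loc} and because $\I^{x\cdot e}_{\G_1'}(E)=\G'_1(E)$. By Taylor's formula, the integrand in the second term is $\sigma_{\G'}R^{-1}e\cdot\nabla\zeta_e(x/R)+O(R^{-2})$. Averaging over $e$, we get
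\begin{equation}\label{eq:liminf}
\sigma_{\G'}\int_{E/R}\dvg X\,dx\leq\sigma P(B_1)+C\eta+o(1),
\end{equation}
uniformly for $X$ bounded in $C^2$.

\textit{Step 2.} Let $\rho_\tau$ be a radial mollifier at scale $\tau$, and let $v=\ind_{E/R}*\rho_\tau$. Apply \eqref{eq:liminf} to the fields $X=(1-\eta)X_0*\rho_\tau$ with $|X_0|\leq1$, and then let $\eta\to0$. For each fixed $\tau$, this gives
\[
\limsup_{R\to\infty}\int|\nabla v|\,dx\leq P(B_1).
\]
By \eqref{eq:coerc}, once $\tau R\geq1$,
\[
\|v-\ind_{E/R}\|_{L^1}=2R^{-n}\Per_{\rho_{\tau R}}(E)\leq C\tau.
\]
The coarea formula provides $t\in(\sqrt\tau,1-\sqrt\tau)$ such that
\[
P(\{v>t\})\leq\frac{P(B_1)+o(1)}{1-2\sqrt\tau},\qquad\big|\{v>t\}\sd(E/R)\big|\leq C\sqrt\tau .
\]
We apply \eqref{eq:FMP} to $\{v>t\}$, let $R\to\infty$, and then let $\tau\to0$.
\end{proof}

\subsection{Truncation}

\begin{lem}\label{lem:trunc}
For all $\delta,\eta\in(0,1)$ and $M\geq1$ there are $\eps,R_0>0$ such that the following holds. If $R\geq R_0$ and $|E\sd B_R|\leq\eps R^n$, then there is a set $E'$ with
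\[
B_{(1-\delta)R}\subset E'\subset B_{(1+\delta)R},\qquad E'\sd B_R\subset E\sd B_R,
\]
and
\[
\F(E)\geq\F(E')+\frac MR\,|E\sd E'|-\frac\eta R\,\big|(E\sd B_R)\setminus A\big|,\qquad A=\big\{x:\big||x|-R\big|<\delta R/2\big\}.
\]
\end{lem}

\begin{proof}
Let $|D|\leq\eps R^n$, and let $\ell\geq1$ be the least radius such that $|B_\ell|\geq2|D|$. By \eqref{eq:coerc},
\[
\tfrac12|B_\ell||D|\leq\Per_{\ind_{B_\ell}}(D)\leq C\ell^{n+1}\F(D).
\]
Hence, for any given $M'$, we can choose $\eps$ and $R_0$ so that
\begin{equation}\label{eq:small}
\F(D)\geq M'|D|/R\qquad\text{whenever }|D|\leq\eps R^n .
\end{equation}

Set $V(r)=|E\setminus B_r|$ and $T(t)=\int_{\{|z|>t\}}|K|$. For almost every $r$,
\[
\F(E)\geq\F(E\cap B_r)+\F(E\setminus B_r)-2Y(r),
\]
where
\[
Y(r)=a\Hs(E\cap\partial B_r)+\int_{E\setminus B_r}T(|x|-r)\,dx.
\]
Since $\int_0^\infty T=\int|z||K|<\infty$, we have $\int_r^\infty Y\leq CV(r)$.

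Let $R_1=(1+\delta/2)R$ and $h=\delta R/4$, and choose $\lambda>0$ with $8C\lambda/\delta\leq\eta$. There are two cases.
\begin{itemize}
\item If $V(R_1+h)\geq\lambda V(R_1)$, pick $r\in(R_1,R_1+h)$ with $Y(r)\leq CV(R_1)/h\leq CV(r)/(\lambda h)$.
\item Otherwise, pick $r\in(R_1+h,R_1+2h)$ with $Y(r)\leq C\lambda V(R_1)/h$.
\end{itemize}
With $M'=M+8C/(\lambda\delta)$ in \eqref{eq:small}, both cases give
\[
\F(E)\geq\F(E\cap B_r)+\frac MR\,V(r)-\frac\eta R\,V(R_1).
\]

The energy is invariant under complementation. So the same argument, applied to $|B_{r'}\setminus E|$, provides a radius $r'\in((1-\delta)R,(1-\delta/2)R)$ with the analogous estimate for filling $B_{r'}$. We take $E'=(E\cap B_r)\cup B_{r'}$.
\end{proof}

\section{Stability of the ball}\label{sec:stab}

\subsection{Sets with boundary in a thin annulus}

\begin{prp}\label{prp:near}
There are $\delta,\eps,c,R_0>0$ such that the following holds for $R\geq R_0$. Let $E$ have volume $|B_R|$ and barycenter $0$, and assume that
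\[
B_{(1-\delta)R}\subset E\subset B_{(1+\delta)R},\qquad|E\sd B_R|\leq\eps R^n .
\]
Then
\[
\F(E)-\F(B_R)\geq\frac c{R^2}\int_{E\sd B_R}\big||x|-R\big|\,dx .
\]
\end{prp}

\begin{proof}
Put $\E=\I^\circ_{\F_0}(E)\geq0$, and assume $\delta\leq\min(\delta_0,1/8)$. We fix the decomposition \eqref{eq:split} once and for all, with $\eta$ so small that, by Lemma~\ref{lem:chain}(ii),
\begin{equation}\label{eq:fix}
\sigma_\G\geq\tfrac34\sigma,\qquad\I^\circ_\F(E)\geq\I^\circ_\G(E)+\tfrac12\E .
\end{equation}
The constants $C$ below do not depend on $\delta$. We write $o(1)$ for quantities that, for fixed $\delta$, become arbitrarily small when $\eps$ is small and $R$ is large.

Write $x=r\omega$ with $\omega\in\S^{n-1}$, and set
\[
s=\frac{r^n-R^n}{nR^{n-1}},\qquad dA=R^{n-1}d\omega.
\]
Then $dx=ds\,dA$, and $s=(1+O(\delta))(r-R)$ in the annulus. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ the scalar product and the norm of $L^2(dA)$.

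Let $\varphi=\ind_E-\ind_{B_R}$, which has the sign of $s$, and define
\[
f(\omega)=\int\varphi\,ds,\qquad\mu(\omega)=\int\varphi\,s\,ds,\qquad\mu=\int\mu(\omega)\,dA .
\]
Since $|\varphi|\leq1$,
\begin{equation}\label{eq:bathtub}
\Big(\int|\varphi|\,ds\Big)^2\leq4\mu(\omega),\qquad\text{and in particular }\ \|f\|_2^2\leq4\mu .
\end{equation}
We have to bound $\F(E)-\F(B_R)$ from below by $c\mu/R^2$. By \eqref{eq:cal}, the identity $\int\varphi\,dx=0$, and Lemma~\ref{lem:curv}(i),
\begin{equation}\label{eq:start}
\begin{aligned}
\F(E)-\F(B_R)&=\I^\circ_\F(E)+\int\varphi\,\big(H_\F(|x|)-H_\F(R)\big)\,dx\\
&\geq\I^\circ_\F(E)-\big((n-1)\sigma+C\delta+o(1)\big)\frac\mu{R^2}.
\end{aligned}
\end{equation}

\textit{Step 1. The low frequencies of $f$ carry $\mu$.} The inversions between two rays have measure
\[
J(\omega,\omega')=\iint_{\{s<s'\}}\ind_{E^c}(s,\omega)\,\ind_E(s',\omega')\,ds\,ds'.
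\]
Substituting $\ind_E=\ind_{\{s<0\}}+\varphi$ and expanding, we find
\[
J(\omega,\omega')+J(\omega',\omega)=\mu(\omega)+\mu(\omega')-f(\omega)f(\omega').
\]
Let $\mathsf A$ be the operator of averaging over spherical caps of angular radius $\delta$. We integrate the last identity against its symmetric kernel, which is at most $C(\delta R)^{1-n}$. The inversions involved have length at most $C\delta R$. So for $\delta R\geq1$, Lemma~\ref{lem:chain}(ii) gives
\[
2\mu-\langle f,\mathsf Af\rangle\leq C(\delta R)^{1-n}\,\I^\circ_{\ind_{B_{C\delta R}}}(E)\leq C\delta^2R^2\E .
\]

Let $f=\sum_{j\geq0}f_j$ be the decomposition of $f$ into spherical harmonics. The volume constraint gives $f_0=0$. The barycenter condition gives $|\int f\omega\,dA|\leq C\mu/R$. Since $\mu\leq C\delta^2R^{n+1}$, it follows that $\|f_1\|_2^2\leq C\delta^2\mu$.

The operator $\mathsf A$ is a compact self-adjoint contraction that commutes with rotations. Its eigenvalues are therefore at most $\delta$ beyond some degree $N=N(\delta)\geq2$. Setting $w=\sum_{j=2}^Nf_j$ and using \eqref{eq:bathtub}, we obtain
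\begin{equation}\label{eq:low}
\|w\|_2^2\geq(2-C\delta)\mu-C\delta^2R^2\E .
\end{equation}

\textit{Step 2. A foliation adapted to $w$.} Let $\lambda_j=j(j+n-2)$, and define
\[
g=\sum_{j=2}^N\frac{2n}{\lambda_j}f_j,\qquad\psi_t(x)=|x|-tg(x/|x|),\qquad\psi=\psi_1 .
\]
Then $-\Delta g=2nw$. Also $\langle w,g\rangle\leq\|w\|_2^2$, because $\lambda_j\geq\lambda_2=2n$. By the equivalence of norms in finite dimension,
\[
\|g\|_\infty\leq C_N\min\big(\eps R,\ R^{\frac{1-n}2}\sqrt\mu\big).
\]
We now use \eqref{eq:curv} for $\G$. By \eqref{eq:bathtub}, we have $\int|\varphi|\,dx\leq CR^{\frac{n-1}2}\sqrt\mu$ and $\int|\varphi||w|\,dx\leq4\mu$. Hence
\begin{equation}\label{eq:lin}
\int\varphi\,\big(H^\psi_\G-H_\G(|x|)\big)\,dx=\frac{2n\sigma_\G}{R^2}\|w\|_2^2+\big(O(\delta)+o(1)\big)\frac\mu{R^2}.
\end{equation}

Next let $D_t=\{\psi_t<R\}$, and put $x_t=(R+tg(\omega))\omega$. The first variation formula reads
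\[
\frac d{dt}\G(D_t)=\int_{\S^{n-1}}H_\G^{\psi_t}(x_t)\,g\,|x_t|^{n-1}d\omega.
\]
We apply \eqref{eq:cal} to $B_R=D_0$ and to $D_1$, which has no inversion for $\psi$. Together with \eqref{eq:curv}, this gives
\begin{equation}\label{eq:ballinv}
\begin{aligned}
\I^\psi_\G(B_R)&=\int_0^1\!\!\int_{\S^{n-1}}\big(H_\G^\psi-H_\G^{\psi_t}\big)(x_t)\,g\,|x_t|^{n-1}\,d\omega\,dt\\
&=\frac{n\sigma_\G}{R^2}\langle w,g\rangle+o(1)\frac\mu{R^2}.
\end{aligned}
\end{equation}

Computing $\G(E)-\G(B_R)$ from \eqref{eq:cal} with each of the two foliations, we find
\begin{equation}\label{eq:two}
\I^\circ_\G(E)=\I^\psi_\G(E)-\I^\psi_\G(B_R)+\int\varphi\,\big(H^\psi_\G-H_\G(|x|)\big)\,dx .
\end{equation}
Formulas \eqref{eq:lin}--\eqref{eq:two} also hold for $\G_1$. With Lemma~\ref{lem:chain}(ii), they show that
\[
\I^\psi_{\G_1}(E)\leq\I^\circ_{\G_1}(E)+C\mu/R^2\leq C(\E+\mu/R^2).
\]

We apply Proposition~\ref{prp:loc} with $U=\{\frac12<|\xi|<2\}$ and with a weight $\zeta$ equal to $1$ on $\{\frac34<|\xi|<\frac32\}$. This weight equals $1$ on everything that contributes to $\I^\psi_\G(E)$. Therefore $\I^\psi_\G(E)\geq-o(1)(\E+\mu/R^2)$. Inserting this bound, \eqref{eq:lin} and \eqref{eq:ballinv} into \eqref{eq:two} yields
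\begin{equation}\label{eq:dual}
\I^\circ_\G(E)\geq\frac{n\sigma_\G}{R^2}\|w\|_2^2-\big(C\delta+o(1)\big)\frac\mu{R^2}-o(1)\,\E .
\end{equation}

\textit{Step 3. Conclusion.} Combining \eqref{eq:fix}, \eqref{eq:start}, \eqref{eq:low} and \eqref{eq:dual}, we get
\[
\F(E)-\F(B_R)\geq\Big(\frac{3n}2\sigma-(n-1)\sigma-C\delta-o(1)\Big)\frac\mu{R^2}+\Big(\frac12-C\delta^2-o(1)\Big)\E .
\]
We choose $\delta$ small, and then $\eps$ small and $R_0$ large. The right side is then at least $\sigma\mu/R^2$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\delta_1,\eps_1,c_1$ be the constants of Proposition~\ref{prp:near}. We use Lemma~\ref{lem:trunc} with $\delta=\delta_1/4$, with $M$ large and with $\eta$ small. We then take $\eps$ small, and let $\beta$ be given by Proposition~\ref{prp:conv}.

If $\F(E)\geq\F(B_R)+\beta R^{n-1}$, then \eqref{eq:main} is immediate. Otherwise, after a translation, $|E\sd B_R|\leq\eps R^n$. Let $E'$ be given by Lemma~\ref{lem:trunc}, and let $B'=B_{R'}(y)$ be the ball with the same volume and barycenter as $E'$.

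For small $\eps$ we have $|y|+|R'-R|\leq C\eps R\leq\delta R/8$, and Proposition~\ref{prp:near} applies to $E'-y$. Put $\mu'=\int_{E'\sd B'}\dist(x,\partial B')\,dx$. Outside the annulus $A$, the balls $B'$ and $B_R$ coincide, and $\dist(\cdot,\partial B')\geq\delta R/4$. Thus
\[
\big|(E\sd B_R)\setminus A\big|\leq|E\sd E'|+\frac{4\mu'}{\delta R}.
\]
By \eqref{eq:balls}, we also have $\F(B')\geq\F(B_R)-C|E\sd E'|/R$. Altogether,
\[
\F(E)-\F(B_R)\geq\frac{M-\eta-C}R\,|E\sd E'|+\Big(\frac{c_1}2-\frac{4\eta}\delta\Big)\frac{\mu'}{R^2}\geq\frac{|E\sd E'|}R+\frac{c_1\mu'}{4R^2},
\]
where the last inequality fixes the choice of $M$ and $\eta$.

Finally, $|E\sd B_R(y)|\leq2|E\sd E'|+|E'\sd B'|$. Here $|E\sd E'|^2\leq R^n|E\sd E'|$, and $|E'\sd B'|^2\leq CR^{n-1}\mu'$ by \eqref{eq:bathtub}. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $F\sd\Pi$ be compactly contained in a ball $U$. Set $D_\rho=B_\rho(-\rho e_n)$ and $E_\rho=(D_\rho\setminus U)\cup(F\cap U)$. As $\rho\to\infty$, the balls $D_\rho$ converge smoothly to $\Pi$ on compact sets. Since $K\in L^1$, it follows that
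\[
\F(E_\rho)-\F(D_\rho)\to\F(F\,|\,\Pi).
\]
Given a large $R$ for which $B_R$ is a minimizer, choose $\rho$ with $|E_\rho|=|B_R|$. Then $\big||B_\rho|-|B_R|\big|\leq|U|$. By minimality and \eqref{eq:balls},
\[
\F(E_\rho)-\F(D_\rho)\geq\F(B_R)-\F(B_\rho)\geq-C|U|/R.
\]
Letting $R\to\infty$ gives $\F(F\,|\,\Pi)\geq0$.
\end{proof}

\begin{cor}\label{cor:dens}
Let $\Per_K$ be strictly flat-minimizing, let $W=-K$, and let $R\geq R_0$. If $0\leq u\leq1$ and $\int u=|B_R|$, then
\[
\iint W(x-y)u(x)u(y)\,dx\,dy\geq\iint_{B_R\times B_R}W(x-y)\,dx\,dy+\frac c{R^{n+1}}\min_y\|u-\ind_{B_R(y)}\|_{L^1}^2 .
\]
\end{cor}

\begin{proof}
Choose sets $E_j$ having the same mass as $u$ in each cube of a grid of mesh $1/j$. Then $k*(\ind_{E_j}-u)\to0$ uniformly, for every $k\in L^1$. Taking $k=W$ and $k=\ind_{B_R}$, we can pass to the limit on both sides of \eqref{eq:main}.
\end{proof}

\begin{rmk}\label{rmk:crit}
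Let $n=2$ and $\F=P-\Per_k$, where $k\in C_c(B_\Lambda)$ is radial and nonnegative, with $\sigma_k=1$. By \eqref{eq:Pdom} below, $\F$ is flat-minimizing. The expansion
\[
|B_\rho\setminus(B_\rho+z)|=2\rho|z|-\frac{|z|^3}{12\rho}+O(\rho^{-3})
\]
gives $\F(B_\rho)\sim c/\rho$ with $c>0$. An annulus of width $\Lambda$ and area $|B_R|$ has radii of order $R^2$, and hence energy $O(R^{-2})$. So large disks are not minimizers, and Theorem~\ref{thmA} fails without strictness. Annuli arise for the same reason in \cite{MNS}.
\end{rmk}

\appendix

\section{The flat problem for some explicit kernels}\label{app}

The following lemma compares the dilates of one kernel, in both directions.

\begin{lem}\label{lem:dil}
Let $G$ be completely monotone with $\|G(|\cdot|)\|<\infty$, and let $E\sd\Pi$ be bounded. Set $\Theta(\ell)=\I^\flat_{G(|\cdot|/\ell)}(E)$. Then
\begin{itemize}
\item[(i)] $\ell^{1-n}\Theta(\ell)$ is nondecreasing, for every $n\geq2$;
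\item[(ii)] $\ell^{-1-n}\Theta(\ell)$ is nonincreasing, for $n\in\{2,3\}$.
\end{itemize}
\end{lem}

\begin{proof}
By Bernstein's theorem, a completely monotone function is a positive superposition of the exponentials $e^{-\lambda r}$.

(i) Each exponential is a positive superposition of Gaussians, so we may take $G(r)=e^{-r^2}$. Writing $z=(z',z_n)$, consider
\[
k_{p,q}(z)=e^{-z_n^2/p^2}\,q^{1-n}e^{-|z'|^2/q^2}.
\]
It suffices to show that $\I^\flat_{k_{p,q}}(E)$ is nondecreasing in $p$ and in $q$. For $p$ this is clear, since the kernel increases pointwise.

For $q$, let $\varphi=\ind_E-\ind_\Pi$. The kernel is even, so Lemma~\ref{lem:cal} gives
\begin{equation}\label{eq:quad}
\I^\flat_{k_{p,q}}(E)=\int\varphi\,\big(k_{p,q}*(\ind_{\Pi^c}-\ind_\Pi)\big)\,dx-\int\varphi\,(k_{p,q}*\varphi)\,dx .
\end{equation}
The first integral does not depend on $q$. The second is a positive multiple of $p\int e^{-p^2\xi_n^2/4-q^2|\xi'|^2/4}|\widehat\varphi(\xi)|^2\,d\xi$, which is nonincreasing in $q$.

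(ii) For $n\in\{2,3\}$, the function $r^{n-3}G(r)$ is completely monotone. So $r^{n-1}G(r)$ is a positive superposition of the functions $r^2e^{-\lambda r}$. Moreover, $\Theta(\ell)=2\int_0^\infty G(r/\ell)r^{n-1}I(r)\,dr$, where
\[
I(r)=\int_{\S^{n-1}\cap\{e_n>0\}}\big|\{x\notin E:\ x+re\in E\}\big|\,de
\]
is bounded and subadditive. It is thus enough to show that $\lambda^4\int_0^\infty r^2e^{-\lambda r}I(r)\,dr$ is nondecreasing in $\lambda$. After differentiating and rescaling, this amounts to
\begin{equation}\label{eq:ineq}
\int_0^\infty(4r^2-r^3)e^{-r}I(r)\,dr\geq0
\end{equation}
for every bounded, measurable, subadditive function $I$.

Let $b=\sqrt{71}/2$, and define
\[
p(r)=\frac{r^5}b\int_0^\infty e^{-t/2}\exp(-re^t)\sin(bt)\,dt .
\]
The sine is integrated against a positive decreasing function, so $p\geq0$. Also $p(r)\leq Cr^5e^{-r}$. For $\operatorname{Re}z\geq0$ one computes
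\[
\int_0^\infty r^zp(r)\,dr=\frac{\Gamma(z+6)}{z^2+13z+60},
\]
\[
\int_0^1\big(\theta^z+(1-\theta)^z-1\big)\,30\,\theta^2(1-\theta)^2\,d\theta=\frac{(1-z)(z^2+13z+60)}{(z+3)(z+4)(z+5)} .
\]
The product of these two expressions is $(1-z)\Gamma(z+3)=\int_0^\infty r^z(4r^2-r^3)e^{-r}dr$.

A finite signed measure on $(0,\infty)$ is determined by its Mellin transform. Hence the left side of \eqref{eq:ineq} equals
\[
\int_0^\infty\!\!\int_0^1\Big(I(\theta r)+I\big((1-\theta)r\big)-I(r)\Big)\,30\,\theta^2(1-\theta)^2\,p(r)\,d\theta\,dr,
\]
which is nonnegative by subadditivity.
\end{proof}

\begin{proof}[Proof of Application~\ref{appC}]
We check in each case that $\F$ is strictly flat-minimizing, using $\F(E\,|\,\Pi)=\I^\flat_\F(E)$.

(i) Take any admissible $K_0\leq K$.

(ii) Let $k\geq0$ be radial. We have $|\{x\notin E:x+z\in E\}|\leq\int_{\partial^*E}(-z\cdot\nu_E)_+\,d\Hs$. Also, $2\int_{\{z_n>0\}}k(z)(-z\cdot\nu)_+\,dz=\sigma_k(1-\nu_n)$ for every unit vector $\nu$. Hence
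\begin{equation}\label{eq:Pdom}
\I^\flat_k(E)\leq\sigma_k\,\I^\flat_P(E).
\end{equation}
Apply this to $k=K^-+K_0$, with $\kappa$ and $K_0$ so small that $\sigma_k\leq(1-\kappa)a$.

(iii) Let $\alpha=n+1$ if $\ell_+<\ell_-$, and $\alpha=n-1$ otherwise. By Lemma~\ref{lem:dil},
\[
\I^\flat_K(E)=C_+\Theta(\ell_+)-C_-\Theta(\ell_-)\geq\big(C_+-C_-(\ell_-/\ell_+)^\alpha\big)\,\Theta(\ell_+).
\]
The coefficient is positive by \eqref{eq:morse}, and $G>0$. So $\Per_K$ is strictly flat-minimizing. The restriction on $n$ is used only when $\ell_+<\ell_-$.

For the sharpness, Theorem~\ref{thmB} reduces us to showing that $\Per_K$ is not flat-minimizing. If the first inequality in \eqref{eq:morse} is strictly reversed, then $\sigma_K<0$, and Lemma~\ref{lem:pos} applies.

Suppose that the second is strictly reversed. The function $K_1(t)=\int_{\R^{n-1}}K(z',t)\,dz'$ is continuous by (H1) and (H2), and $K_1(0)<0$. So $K_1<0$ on $[0,2\tau]$ for some $\tau>0$. Let $u=\frac12$ on $(-L,L)^{n-1}\times(-\tau,\tau)$, and $u=\ind_\Pi$ elsewhere. Approximate $u$ weakly by sets $E_j$ which agree with $\Pi$ outside this box. By \eqref{eq:quad} written for $K$, the relative energies converge, and
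\[
\lim_{j\to\infty}\I^\flat_K(E_j)=\frac{(2L)^{n-1}}2\iint_{\{-\tau<t<t'<\tau\}}K_1(t'-t)\,dt\,dt'+o(L^{n-1})
\]
as $L\to\infty$. This is negative for large $L$.
\end{proof}

\end{document}
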